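\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cr}{\mathsf{X}}
\newcommand{\Vx}{\mathsf{V}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\dd}{\mathinner{.\,.}}

\title{Counting Crossings Without Drawing Them:\\
Intersection Numbers of Curves in Compressed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric intersection number of a family of closed curves on a surface is the least number of crossings that remain after the curves are deformed continuously. Curves that arise in computations are often exponentially longer than their descriptions. For \emph{embedded} curves, intersection numbers can nevertheless be computed in polynomial time. The known algorithms for curves that cross themselves read the curves edge by edge, and so take time exponential in the size of the description. Lackenby (2024) raised the problem of removing the embeddedness assumption, at least for curves with few self-intersections.

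We remove it for closed curves, with no bound on the number of self-intersections. Given an orientable surface of size $m$, with or without boundary, and closed curves of total length $N$ encoded by a straight-line program of size $g$, we compute their intersection number deterministically in $\Oh((m+g)\log^4 n)$ time, where $n=m+g+N$. This is polynomial in the input size. For distinct primitive curves on a surface of negative Euler characteristic, the same time suffices to build an index of a crossing-minimal drawing, which locates any strand in $\Oh(\log^3 n)$ time.

Our algorithm adapts the idea behind the compressed suffix array of Kempa and Kociumaka (FOCS 2023): compare strings scale by scale, at synchronizing positions that have few distinct contexts, and treat each context as one weighted point.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a family of closed curves on a surface. Its \emph{geometric intersection number} $i(C)$ is the minimum number of crossings over all families homotopic to $C$. Computing it is a classical algorithmic problem of surface topology~\cite{Rei62,CL87,DL19}.

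A curve is normally given as a closed walk in a graph drawn on the surface, but this walk may be too long to write down. For example, applying $s$ Dehn twists to a short curve can produce a curve of length $2^{\Omega(s)}$. The standard remedy is to encode the walk by a \emph{straight-line program} (SLP), that is, a grammar generating only this walk~\cite{SSS02,Sch08,CLMP21}. SLPs also subsume normal coordinates, which can be converted to them in polynomial time~\cite{SSS02,EN13}. The existing algorithms for intersection numbers fall into two groups.
\begin{itemize}
\item Some accept \emph{arbitrary} curves, given explicitly. For a fixed surface and length $N$, Despr\'e and Lazarus~\cite{DL19} take $\Oh(N^2)$ time, and Dubois~\cite{Dub24} takes $\Oh(N\log N)$ time. Any algorithm that reads the walks is exponential in the size of the SLP.
\item Others accept \emph{compressed} curves, provided that each curve is embedded. Schaefer, Sedgwick, and \v{S}tefankovi\v{c}~\cite{SSS08}, Bell and Webb~\cite{BW16}, and Dynnikov~\cite{Dyn22} treat surfaces with boundary. Lackenby~\cite{Lac24} treats all compact orientable surfaces, in time polynomial in $\log N$ and in the size of the surface.
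\end{itemize}
Lackenby~\cite[Section~1.1]{Lac24} points out that the second group depends heavily on embeddedness. He suggests that the two approaches might be combined to handle curves with relatively few self-intersections. A compressed curve can have exponentially many, so the general question is:
\begin{center}
\emph{Can the intersection number of arbitrary compressed curves\\ be computed in polynomial time?}
\end{center}

\paragraph{Our Results}
We answer the question affirmatively, in time that is linear in the input size up to factors logarithmic in the uncompressed size. Throughout, $m$ is the size of the surface, $g$ is the size of the SLP, $N$ is the total length of the curves, and $n=m+g+N$.

\begin{theorem}[Intersection number]\label{th:main}
Given an orientable combinatorial surface, with or without boundary, and an SLP encoding a family $C$ of closed walks, we can compute $i(C)$ deterministically in $\Oh((m+g)\log^4 n)$ time.
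\end{theorem}

Since $\log N=\Oh(g)$, this is polynomial time. To our knowledge, no polynomial bound was known even for a fixed surface such as a pair of pants. Three applications of the theorem give the number $i(c,d)$ of unavoidable crossings between two curves. The theorem covers closed curves assembled from embedded arcs given by normal coordinates, however often these arcs cross. It also yields $i(\varphi(c),d)$ in polynomial time when $c,d$ are arbitrary and $\varphi$ is a composition of homeomorphisms, each specified by the images of the edges.

A drawing with $i(C)$ crossings is too large to output. It is, however, determined by the left-to-right order of the strands along each edge, and this order can be indexed.

\begin{theorem}[Minimal position]\label{th:position}
Suppose in addition that the surface has negative Euler characteristic, and that the curves are primitive and pairwise non-homotopic, even after reversal. In $\Oh((m+g)\log^4 n)$ time, we can deterministically construct a graph $H$ on the surface, an SLP for closed walks in $H$ homotopic to $C$, and an index of one drawing of these walks along $H$ with exactly $i(C)$ crossings. Given a position in one of the walks, the index returns in $\Oh(\log^3 n)$ time the rank of that strand among all strands along the same edge.
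\end{theorem}

Our starting point is the $\delta$-SA of Kempa and Kociumaka~\cite{KK23}. It finds the rank of one suffix of a compressed text by adding contributions from logarithmically many scales. At each scale, it aligns matching substrings at synchronizing positions~\cite{KK19} obtained by deterministic recompression. These positions have few distinct contexts. Each context becomes a point weighted by its frequency, and the contribution is a range count. Periodic fragments are counted separately.

A crossing is also decided by string comparisons: two strands run together for a while, and they part in the opposite order to the one in which they met. We face three new difficulties. We must sum over up to $N^2$ pairs of positions. Strands use an edge in both directions, so ordering them by their suffixes need not give a minimal drawing. Finally, the curves must first be pulled tight without being decompressed. For the first two, we use a form of recompression that commutes with reversal, keeps track of left and right, and changes the number of crossings by an amount that range counting can evaluate. For the third, we show that two tight walks can be joined and tightened with a constant number of block edits.

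\paragraph{Related Work}
The description of crossings by common subwords is due to Cohen and Lustig~\cite{CL87}. Reducing triangulations, their reduced walks, and the local moves that produce such walks were introduced by Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD24}. Dubois~\cite{Dub24} used them to pass from closed surfaces to surfaces with boundary, and then applied an algorithm of Fulek and T\'oth~\cite{FT20} that expands one edge at a time. Our induced systems can be seen as performing many such expansions at once. Lemmas~\ref{lm:unique} and~\ref{lm:formula} are versions of results from~\cite{CDD24} and from~\cite{CL87,Dub24}, respectively, and we prove them for completeness.

Recompression, including the idea of shrinking both the text and its grammar, is due to Je\.z~\cite{Jez15}. It was adapted to alphabets with an involution in~\cite{DJP16}. Our blocks are a variant of return words~\cite{Dur98}. Polynomial-time homotopy tests and canonical forms for compressed curves appear in~\cite{Sch08,CLMP21}. Counting problems on compressed strings are not tractable in general: already the Hamming distance is $\#\mathsf{P}$-complete~\cite{Lif07}.

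\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:reduce} tightens the curves, and Section~\ref{sec:overlaps} turns the problem into one about strings. Section~\ref{sec:count} solves that problem. Section~\ref{sec:position} builds the index and completes both proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Surfaces and walks}
A \emph{combinatorial surface} of size $m$ is a graph $G$ with $m$ edges, cellularly embedded in a connected closed oriented surface, with some faces marked as \emph{holes}. The embedding is given by the cyclic order of edge ends at each vertex. The surface $S$ is obtained by removing an open disc from each hole.

A \emph{walk} is a string of consecutive directed edges, and a \emph{closed walk} is read cyclically. We write $\rev{e}$ and $\rev{W}$ for the reversals of an edge and of a walk. A \emph{turn} is a pair $(e,f)$ of consecutive edges, meeting at a vertex $v$. Its \emph{left count} is the number of corners at $v$ on the left of the walk, and its \emph{right count} is $\deg v$ minus the left count. The turn $(e,\rev e)$ is a \emph{spur} and has left count $0$.

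\paragraph{Intersection numbers}
For $C=(c_1,\dots,c_k)$, the number $i(C)$ is the minimum number of double points of a family in general position whose members are freely homotopic to $c_1,\dots,c_k$. We write $i(c)$ for a single curve, and $i(c,d)$ when only crossings between $c$ and $d$ are counted. A curve is \emph{primitive} if it is non-contractible and not homotopic to a proper power.

If $\chi(S)<0$, we fix a hyperbolic metric with geodesic boundary. Each lift of a non-contractible closed curve to the universal cover then has two endpoints at infinity. Two lifts that share an endpoint share both, and they are invariant under a common nontrivial deck transformation. Two lifts are \emph{linked} if their endpoints are distinct and alternate. For primitive $c$ and $d$, possibly equal, let $\lk(c,d)$ be the number of linked ordered pairs (lift of $c$, lift of $d$), up to deck transformations.

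\begin{fact}[see~\cite{Rei62,GS97,DL19}]\label{fct:top}
On an orientable surface, $i(C)=\sum_j i(c_j)+\sum_{j<j'}i(c_j,c_{j'})$, and contractible curves contribute nothing. Moreover:
\begin{enumerate}
\item If $\chi(S)<0$, the curves $c,d$ are primitive, and $p,q\ge1$, then
\[ i(c^p,d^q)=pq\cdot\lk(c,d)\qquad\text{and}\qquad i(c^p)=\tfrac12p^2\,\lk(c,c)+p-1.\]
\item On the torus, curves $c,d$ with nonzero homology classes $u,v\in\mathbb Z^2$ satisfy $i(c,d)=|\det(u,v)|$ and $i(c)=\gcd(u_1,u_2)-1$. On the annulus, $i(c,d)=0$, and $i(c)=|p|-1$ if $c$ winds $p\neq0$ times.
\end{enumerate}
\end{fact}

\paragraph{Straight-line programs}
An SLP of size $g$ is an acyclic list of $g$ rules, each of the form $Z\to Z_1Z_2$ or $Z\to e$. Every nonterminal thus expands to one string. The input curves are the expansions of $k\le g$ designated nonterminals. We assume that every nonterminal is used.

By a \emph{string operation} we mean creating a one-letter string, concatenating two strings, extracting a substring, reading a letter, or testing two strings for equality. Operations do not destroy their arguments. Running the deterministic structure of Mehlhorn, Sundar, and Uhrig alongside Rytter's AVL grammars gives the following.

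\begin{theorem}[\cite{MSU97,Ryt03}]\label{th:strings}
Any $q\le n^{\Oh(1)}$ string operations on strings of length $n^{\Oh(1)}$ can be performed online in $\Oh(q\log^3 n)$ deterministic time. In the same time, we obtain an SLP of size $\Oh(q\log n)$ and height $\Oh(\log n)$ with a nonterminal for each nonempty string created.
\end{theorem}

By binary search, a longest common prefix or suffix costs $\Oh(\log n)$ string operations.

\paragraph{Weighted range counting}
A range tree on $s$ weighted points in the plane is built in $\Oh(s\log s)$ time and returns the weight inside an axis-parallel rectangle in $\Oh(\log s)$ time. Points $(u,v)$ and $(u',v')$ with $u<u'$ and $v>v'$ are \emph{discordant}. Treating weights as multiplicities, we can count the discordant pairs with $s$ queries.

\paragraph{Model of computation}
Time is measured on a word RAM with $\Theta(\log n)$-bit words. All our integers are bounded by $n^{\Oh(1)}$. As $\log n=\Oh(g+\log m)$, the bit complexity is polynomial as well.

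\section{Technical Overview}\label{sec:overview}

\paragraph{The Basic Idea}
After tightening, two lifts meet in at most one vertex or one path. Crossings at a single vertex are easy to count. A common path is a pair of matching substrings that cannot be extended, which we call an \emph{overlap}. It forces a crossing exactly when the mismatches at its two ends order the strands differently. To count such overlaps, we declare some letters to be \emph{anchors}. Each substring from one anchor to the next, including both, becomes a new letter.

\begin{description}
\item[\normalfont\emph{Observation 1: Overlaps with at least two anchors survive.}] They correspond bijectively to the overlaps of the new words, with the same order at both ends (Lemma~\ref{lm:split}).
\item[\normalfont\emph{Observation 2: Crossing overlaps with one anchor are discordant pairs.}] An occurrence of an anchor gives a point whose coordinates are the new letters on its two sides. The number of distinct points is linear in the size of the grammar (Lemma~\ref{lm:one} and Proposition~\ref{pr:step}).
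\item[\normalfont\emph{Observation 3: Overlaps with no anchor lie inside runs.}] There may be exponentially many of them, but their order is simple enough to sum over in closed form (Lemma~\ref{lm:zero}).
\end{description}

A constant number of such steps shortens the words by a constant factor and keeps the grammar small. After $\Oh(\log n)$ steps no word remains, and every crossing has been counted once.

\paragraph{The Drawing}
We undo the steps in reverse order. At each step, strands are compared by the new letter that contains them, and ties are broken by the order already built. Along an overlap, the mismatch at the entry decides the first comparisons, the shorter words decide the middle ones, and the mismatch at the exit decides the last ones. By induction, two strands swap at most once. The rank of a strand is a sum of range counts over the steps, like the rank of a suffix in~\cite{KK23}.

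\section{From Compressed Curves to Reduced Walks}\label{sec:reduce}

Until Section~\ref{sec:summary}, we assume that $\chi(S)<0$.

\subsection{Preliminaries}

\begin{definition}[Carrier]
If $S$ has boundary, a \emph{carrier} is a graph $H\subseteq S$ of which $S$ is a regular neighborhood. If $S$ is closed, a carrier is a \emph{reducing triangulation}~\cite{CDD24}: all degrees are at least $8$, and the triangles are colored red and blue so that the two sides of every edge have different colors. Loops and parallel edges are allowed.
\end{definition}

\begin{lemma}\label{lm:carrier}
In $\Oh(m)$ time, we can construct a carrier $H$ and a substitution that maps closed walks of $G$ to freely homotopic closed walks of $H$. It replaces each directed edge by a possibly empty walk of length $\Oh(m)$, and it is described by an SLP of size $\Oh(m)$.
\end{lemma}
\begin{proof}
Suppose that $S$ has boundary. Take a spanning forest of the dual graph in which each tree contains exactly one hole, its root. Let $H$ be $G$ without the edges dual to this forest. Each face of $H$ is a disc with one hole, so $H$ is a carrier. A deleted edge is homotopic to the rest of the boundary of its incident face farther from the root. These rules are acyclic and have total size $\Oh(m)$. An expansion uses each side of each face at most once.

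Suppose that $S$ is closed of genus $\gamma\ge2$. We first build the \emph{system of quads}~\cite{LR12,EW13} in $\Oh(m)$ time. It has two vertices, both of degree $4\gamma$, and all its faces are quadrilaterals. It comes with a homotopy-preserving substitution that replaces each edge of $G$ by at most two edges.

In every face, join the midpoints of opposite sides. These segments form closed curves, which we orient arbitrarily. Each face now has two adjacent sides through which the curves enter, and two through which they leave. Add the diagonal that separates the two pairs. Color the triangle with the entering sides red and the other one blue. Each old edge is an entering side of one incident face and a leaving side of the other, so the coloring is proper. All degrees are at least $4\gamma\ge8$.
\end{proof}

In a reducing triangulation, the \emph{color} of a directed edge is that of the triangle on its left. All degrees are even. The two counts of a turn are odd if its edges have the same color, and even otherwise.

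\begin{definition}[Reduced walk]
If $S$ has boundary, a turn is \emph{bad} if it is a spur. If $S$ is closed, a turn is \emph{bad} if one of its counts is at most $1$, or if one of its counts is $2$ and its first edge is red. All other turns are \emph{good}. A walk or closed walk is \emph{reduced} if all its turns are good.
\end{definition}

Reversal exchanges the two counts of a turn. If $e$ is red and $f$ is blue, then $\rev f$ is red. Hence reversals and subwalks of reduced walks are reduced.

\begin{lemma}\label{lm:unique}
In the universal cover of $S$, two reduced walks with the same endpoints are equal.
\end{lemma}
\begin{proof}
If $S$ has boundary, then $H$ lifts to a tree. Suppose that $S$ is closed. Two distinct reduced walks with the same endpoints would yield a simple closed walk with at most two bad turns. Orient it so that the disc it bounds is on its left, and let $k_v\ge1$ be its left count at $v$. By Euler's formula,
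\[\sum_{v\text{ on the walk}}(3-k_v)=6+\sum_{v\text{ inside}}(\deg v-6)\ge6.\]
Put $\phi(e)=1$ for red edges and $\phi(e)=0$ for blue ones. A good turn $(e,f)$ satisfies $3-k_v\le\phi(f)-\phi(e)$, and every turn satisfies $3-k_v\le\phi(f)-\phi(e)+2$. The differences cancel around the walk, so the sum is at most $4$. This is a contradiction.
\end{proof}

\subsection{Efficient Construction}

We store every walk together with its reversal. In a reducing triangulation, call a walk \emph{straight} if all its left counts are $3$ or all its right counts are $3$. Continuing with left count $3$ is a permutation of the directed edges, and so is continuing with right count $3$. We create the cycles of both permutations once, with $\Oh(m)$ string operations. By repeated squaring, a straight walk with a given first or last edge and a given length $n^{\Oh(1)}$ then costs $\Oh(\log n)$ operations. So does finding how far a stored walk continues straight from a given position.

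\begin{lemma}\label{lm:onebad}
Let $W$ be a stored walk or closed walk of length $n^{\Oh(1)}$ in which all turns are good, except possibly one given turn. With $\Oh(\log n)$ string operations, we can compute a homotopic reduced walk or closed walk, respectively, of length at most $|W|$.
\end{lemma}
\begin{proof}
We proceed in three steps.

\emph{Step 1: Spurs.} If $W$ is open, write $W=UV$, with the given turn between $U$ and $V$, and cancel the longest common prefix of $\rev U$ and $V$. If $W$ is closed, cut it at the given turn, and cancel the longest common prefix of $W$ and $\rev W$ from both ends. This prefix is shorter than $|W|/2$, because a nonempty walk without spurs differs from its reversal. At most one bad turn remains, and it is not a spur. If $S$ has boundary, we are done.

Let $S$ be closed. After reversing $W$ if necessary, the bad turn is either a \emph{$1$-turn}, with left count $1$, or a \emph{$2$-turn}, with left count $2$ and a red first edge. The color of a $1$-turn is the common color of its edges. A closed walk with one edge is reduced: its counts are odd, and no directed edge follows itself on the boundary of a triangle. We therefore stop whenever at most one edge remains. At the ends of an open walk, statements about missing turns are to be ignored.

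\emph{Step 2: $1$-turns.} To \emph{cut} a $1$-turn, replace its two edges by the third side of their triangle, which has the opposite color. A closed walk with two edges becomes reduced. In any other walk, each neighboring turn loses $1$ from its left count and gains $1$ in its right count. Checking colors gives the following two rules for neighbors that were good.
\begin{enumerate}
\item[(a)] The turn after a red $1$-turn, and the turn before a blue one, stay good. Indeed, such a turn had left count at least $3$, and if the count drops to $2$, then its first edge is blue.
\item[(b)] The other neighbor becomes a $1$-turn of the opposite color if its left count was $2$. It becomes a $2$-turn if its left count was $3$. Otherwise, it stays good.
\end{enumerate}
Thus there is never more than one bad turn. We cut until no $1$-turn remains, and we speed this up as follows.

After at most one cut, the $1$-turn, if any, is red. Let $(z,x,1,y)$ be the left counts around it. If they are $(3,2,1,3)$, then two cuts replace them by $(2,1)$, and the $1$-turn is red again. Consequently, the counts $3^s,2,1,3^t$, with $s,t$ maximal, become $3^{s-j},2,1,3^{t-j}$ for $j=\min(s,t)$. The two straight parts have different colors, so they are disjoint even in a closed walk. We perform these $2j$ cuts at once, by replacing one subwalk with a single edge.

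Now $(z,x,y)\neq(3,2,3)$. By (b), the next cut leaves a $1$-turn only if $x=2$, the second one only if $y=3$, and the third one only if $z=3$. Hence at most three cuts remain. (In a closed walk with at most five edges these turns may coincide, but then at most four cuts remain anyway.)

\emph{Step 3: The $2$-turn.} Extend the $2$-turn to a maximal subwalk with left counts $3^s,2,3^t$. Its first $s+1$ edges are red and its last $t+1$ edges are blue, so it uses no position of $W$ twice. Let $P$ and $Q$ be the turns of $W$ at its beginning and end. Their left counts are not $3$.

To \emph{flip} this subwalk, push it across the strip of $2(s+t+1)$ triangles on its left. The new subwalk has the same length, starts with a blue edge, and ends with a red one. Its \emph{right} counts are
\[
(2)\ \text{ if }s=t=0,\qquad (2,3^s)\ \text{ if }s>t=0,\qquad (3^t,2)\ \text{ if }t>s=0,
\]
and $(2,3^{s-1},4,3^{t-1},2)$ otherwise. It therefore consists of $\Oh(1)$ straight pieces. Each new turn with right count $2$ has a blue first edge, and all degrees are at least $8$. Thus all new turns are good and have left count at least $4$. The first and the last of them have left count at least $5$, and at least $6$ if they coincide.

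Suppose that $P\ne Q$. Each of them loses $1$ from its left count. It stays good unless this count was $2$, in which case $P$ becomes a blue $1$-turn, or $Q$ becomes a red one. If both happen, then $P$ and $Q$ share no edge, as their colors differ. We cut these at most two $1$-turns. The outer neighbors stay good by (a), and the new turns stay good by (b). The result is reduced.

Suppose that $P=Q$, so that $W$ is closed and has been flipped entirely. The left count $x$ of $P$ was even, and it is now $x-2$.
\begin{itemize}
\item If $x\ge6$, the walk is reduced.
\item If $x=4$, then $P$ is a $2$-turn and the only bad turn. We repeat Step~3, now with $s=t=0$. If $|W|\ge3$, we are in the case $P\ne Q$. If $|W|=2$, we are in the case $x\ge6$.
\item If $x=2$, then $P$ is a spur, and we delete its two edges. If $|W|\le3$, at most one edge remains. Otherwise, the first and the last new turn merge into a turn with right count $4$ or $5$. Its left count is at least $3$, so it is good.
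\end{itemize}

Altogether, we make $\Oh(1)$ edits, each with $\Oh(\log n)$ string operations. None increases the length.
\end{proof}

\begin{proposition}\label{pr:reduce}
In $\Oh((m+g)\log^4 n)$ time, we can construct a carrier $H$ and reduced closed walks in $H$ freely homotopic to the input curves. The nonempty ones and their reversals are given by an SLP of size $\Oh((m+g)\log^2 n)$ and height $\Oh(\log n)$.
\end{proposition}
\begin{proof}
Apply the substitution of Lemma~\ref{lm:carrier}. The resulting grammar has $\Oh(m+g)$ rules, and its expansions have length $\Oh(mN)$. Going bottom-up, compute a reduced walk homotopic to each expansion. For $Z\to Z_1Z_2$, concatenate the walks for $Z_1$ and $Z_2$ and apply Lemma~\ref{lm:onebad}. For each curve, close up its walk and apply the lemma once more. This uses $\Oh((m+g)\log n)$ string operations, and Theorem~\ref{th:strings} gives the bounds.
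\end{proof}

\section{From Crossings to Overlaps}\label{sec:overlaps}

We now keep only the information that recompression has to preserve.

\begin{definition}[Track system]
A \emph{track system} $\T$ consists of:
\begin{itemize}
\item an alphabet $\Sigma$ with an involution $A\mapsto\rev A$ that has no fixed points, extended to strings by $\rev{A_1\cdots A_t}=\rev{A_t}\cdots\rev{A_1}$;
\item a list of nonempty cyclic words, arranged in pairs $W,\rev W$, with no substring of the form $A\rev A$;
\item for each letter $A$, a linear order $\prec_A$ on the letters that follow $A$ somewhere in these words.
\end{itemize}
For letters $B,B'$ that precede $A$, we write $B\prec^A B'$ if $\rev{B'}\prec_{\rev A}\rev B$.
\end{definition}

Both orders mean ``to the left of'' for an observer moving along $A$. A \emph{position} $x$ is a place in one of the words, $\T[x]$ is its letter, and $\rev x$ is the corresponding position in the paired word. Position arithmetic is cyclic, and substrings may wrap around any number of times. We write $|\T|$ for the number of positions.

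Consider two substrings with the same first letter, neither a prefix of the other. The \emph{forward order} compares them at their first mismatch by $\prec_A$, where $A$ is the letter just before it. Symmetrically, the \emph{backward order} compares substrings with the same last letter, reading from the right and using $\prec^A$. Thus $U$ precedes $V$ in the forward order if and only if $\rev V$ precedes $\rev U$ in the backward order.

\begin{definition}[Overlap]
An \emph{overlap} of length $t\ge1$ is an unordered pair of positions $x,y$ such that
\[\T[x\dd x+t)=\T[y\dd y+t),\qquad \T[x-1]\ne\T[y-1],\qquad \T[x+t]\ne\T[y+t].\]
With $x$ listed first, its \emph{entry sign} is $-$ if $\T[x-1]\prec^{\T[x]}\T[y-1]$, and $+$ otherwise. Its \emph{exit sign} is $-$ if $\T[x+t]\prec_{\T[x+t-1]}\T[y+t]$, and $+$ otherwise. The overlap is \emph{crossing} if the two signs differ. We denote the number of crossing overlaps by $\Cr(\T)$.
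\end{definition}

Reversal maps crossing overlaps to crossing overlaps. It fixes no overlap, because a nonempty string with no substring $A\rev A$ differs from its reversal.

Let $C=(c_1,\dots,c_k)$ be nonempty reduced closed walks in a carrier. These walks and their reversals form a track system $\T_C$, in which the successors of an edge are ordered by increasing left count. Each turn uses two of the edge ends at its vertex. Let $\Vx(C)$ be the number of unordered pairs of turns of $C$, counted by their positions, that use four distinct and cyclically alternating edge ends at one vertex. The \emph{exponent} of a word is the largest $p$ for which it is a $p$th power.

\begin{lemma}\label{lm:formula}
If $p_j$ is the exponent of $c_j$, then $i(C)=\Vx(C)+\frac12\Cr(\T_C)+\sum_j(p_j-1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:unique}, every lift is a simple bi-infinite path, so no $c_j$ is contractible. By the same lemma, the intersection of two lifts is connected or empty. Lifts with the same endpoints are invariant under a common deck transformation, so they coincide as sets or are disjoint. Any other two lifts are disjoint, or meet in one vertex, or meet in one finite path. A lift separates the universal cover into two sides. Another lift is therefore linked with it exactly when it arrives at their intersection from one side and leaves on the other.

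We claim that a reduced closed walk $c$ of exponent $1$ is primitive. Let $\tau$ be the deck transformation that shifts a lift $\ell$ by $|c|$ edges, and suppose that $\tau=\sigma^p$ with $p\ge2$. The paths $\ell$ and $\sigma\ell$ have the same ordered endpoints. If they were disjoint, then $\sigma$, which preserves orientation, would map one side of $\ell$ strictly into itself. This contradicts $\sigma^p\ell=\ell$. Hence $\sigma$ shifts $\ell$ along itself, and the word $c$ is a $p$th power, proving the claim.

For reduced closed walks $c,d$, let $\lambda(c,d)$ count the following ordered pairs: alternating pairs of a turn of $c$ and a turn of $d$, and crossing overlaps with the first position in $c$ and the second in $d$ or $\rev d$. Suppose that both exponents are $1$. Then a lift determines the position of its walk at each of its vertices. Projecting the intersection of two lifts is thus a bijection from linked pairs, up to deck transformations, to the pairs just listed. So $\lambda(c,d)=\lk(c,d)$.

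By definition, $\lambda(c^p,d^q)=pq\,\lambda(c,d)$. Fact~\ref{fct:top} now gives
\[ i(C)=\tfrac12\sum_{j,j'}\lambda(c_j,c_{j'})+\sum_j(p_j-1).\]
Turns contribute $2\Vx(C)$ to the double sum. There are $2\Cr(\T_C)$ ordered crossing overlaps. By reversal, exactly half of them have their first position in some $c_j$ rather than in some $\rev{c_j}$.
\end{proof}

\section{Counting Crossing Overlaps in Compressed Time}\label{sec:count}

\subsection{Preliminaries}

\begin{definition}[Anchors and blocks]
An \emph{anchor set} of $\T$ is a set $K\subseteq\Sigma$, closed under the involution, such that any two adjacent letters outside $K$ are equal. Its members are \emph{anchors}. A \emph{block} is the substring from one occurrence of an anchor to the next occurrence of an anchor, including both.
\end{definition}

A block has the form $XA^rY$ with $X,Y\in K$, $A\notin K$, and $r\ge0$, so $\Oh(1)$ machine words describe it. No block is a proper prefix or suffix of another. A word without anchors has the form $A^p$.

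\begin{construction}[Induced system]
The letters of $\T/K$ are the distinct blocks of $\T$, with reversal as the involution. Each word containing an anchor is replaced by its cyclic sequence of blocks. The other words are \emph{dropped}. The successors of a block all start with the same letter, and we order them by the forward order.
\end{construction}

This is a track system. Indeed, a block differs from its reversal, and it cannot be followed by its reversal since $Y\ne\rev Y$. The predecessors of a block are ordered by the backward order. A word and its sequence of blocks have the same rotational symmetries, and hence the same exponent.

For $a\in\{0,1\}$, let $\Cr_a$ be the number of crossing overlaps of $\T$ whose common string contains exactly $a$ occurrences of anchors.

\begin{lemma}\label{lm:split}
The overlaps of $\T$ with $a\ge2$ occurrences of anchors correspond bijectively to the overlaps of $\T/K$ of length $a-1$, with the same entry and exit signs. In particular,
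\[\Cr(\T)=\Cr(\T/K)+\Cr_1+\Cr_0.\]
\end{lemma}
\begin{proof}
Between the first and the last anchor of such an overlap, both sides read the same $a-1$ blocks. The two blocks ending at the first anchor differ, since otherwise the overlap would contain an earlier anchor. Neither is a suffix of the other, so they have a mismatch. Their rightmost mismatch is the one at the entry of the overlap, and so their backward order is the entry sign. The exit is symmetric. Conversely, expand an overlap of $\T/K$ and extend it on both sides to the nearest mismatch. These mismatches lie in the neighboring blocks, so the extension gains no anchor. The two maps are inverse to each other.
\end{proof}

\subsection{The Nonperiodic Overlaps}

\begin{lemma}\label{lm:one}
For each anchor $Y$, form one point $(U,V)$ for every occurrence of two consecutive letters $UV$ in $\T/K$ such that the block $U$ ends with $Y$. Order first coordinates by the backward order and second coordinates by the forward order. Then $\Cr_1$ is the number of discordant pairs, summed over all $Y$.
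\end{lemma}
\begin{proof}
The points for $Y$ correspond to the occurrences of $Y$ in $\T$. Two occurrences are aligned by an overlap with no other anchor exactly when both their incoming blocks and their outgoing blocks differ. As in Lemma~\ref{lm:split}, these two comparisons give the entry and exit signs.
\end{proof}

\subsection{The Periodic Overlaps}

Fix a letter $A\notin K$. For a position $x$ with $\T[x]=A$, let $F(x)=A^jY$ be the substring from $x$ to the next anchor. Let $B(x)$ be the substring from the previous anchor to $x$. In a word without anchors, both are infinite powers of $A$. If $AA$ does not occur in $\T$, insert $A$ into $\prec_A$ arbitrarily.

\begin{lemma}\label{lm:runs}
Consider a multiset containing some copies of $A^\infty$ and, for each of $s$ triples $(r_i,Y_i,w_i)$ with $Y_i\in K$, another $w_i$ copies of each of $AY_i,A^2Y_i,\dots,A^{r_i}Y_i$. After $\Oh(s\log s)$ preprocessing, we can count in $\Oh(\log s)$ time the members that are smaller than, equal to, and larger than a given string $A^jY$ or $A^\infty$ in the forward order.
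\end{lemma}
\begin{proof}
Suppose that $Y\prec_A A$. Then $A^{j'}Y'$ is smaller than $A^jY$ if and only if either $j'<j$ and $Y'\prec_A A$, or $j'=j$ and $Y'\prec_A Y$. The string $A^\infty$ is larger. The numbers of smaller and of equal members are thus
\[
\sum_{i:\,Y_i\prec_A A}w_i\min(r_i,j-1)+\sum_{i:\,Y_i\prec_A Y,\ r_i\ge j}w_i
\qquad\text{and}\qquad
\sum_{i:\,Y_i=Y,\ r_i\ge j}w_i.
\]
The first sum is obtained from prefix sums of $w_i$ and $w_ir_i$, sorted by $r_i$. The other two are range counts. We get the number of larger members by subtraction. The case $A\prec_A Y$ is symmetric. Finally, $\sum_{i:\,Y_i\prec_A A}w_ir_i$ members are smaller than $A^\infty$, and the other finite ones are larger.
\end{proof}

\begin{lemma}\label{lm:zero}
Suppose that we are given the distinct blocks with their frequencies and the dropped words, $s$ items in total. Then $\Cr_0$ can be computed in $\Oh(s\log s)$ time.
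\end{lemma}
\begin{proof}
Positions $x,y$ form an overlap without anchors exactly when they carry the same letter $A\notin K$, their preceding letters differ, and $F(x)\ne F(y)$. It is crossing exactly when the points $(\T[x-1],F(x))$ and $(\T[y-1],F(y))$ are discordant with respect to $\prec^A$ and the forward order.

Fix $A$, and call an occurrence of $A$ \emph{initial} if it is preceded by an anchor. A block $XA^rY$ with $r\ge1$ and frequency $w$ accounts for $w$ initial occurrences, all with the point $(X,A^rY)$. We count the discordant pairs among these weighted points directly.

All other occurrences are preceded by $A$, so no two of them are discordant. Their strings $F$ form a multiset as in Lemma~\ref{lm:runs}: the block above contributes the triple $(r-1,Y,w)$, and a dropped word $A^p$ contributes $p$ copies of $A^\infty$. Suppose that this multiset is nonempty. The point $(X,A^rY)$ is discordant with the members smaller than $A^rY$ if $X\prec^A A$, and with the larger ones otherwise. One query per block suffices.
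\end{proof}

\subsection{Construction of the Induced System}

An \emph{$(h,t)$-grammar} for $\T$ is an acyclic grammar with at most $h$ rules, one per nonterminal. Each right-hand side is a possibly empty string with at most two occurrences of nonterminals, and the right-hand sides contain $t$ occurrences of letters in total. Every word of $\T$ has its own start rule, which is used in no other rule. Unused rules are deleted. We store the orders $\prec_A$ by keeping a rank for each distinct substring of length two.

\begin{proposition}\label{pr:step}
Suppose that we are given an $(h,t)$-grammar for $\T$ and an anchor set $K$. Let $t_K$ be the number of occurrences of anchors in the rules. In $\Oh((h+t)\log(h+t))$ time, we can compute $\Cr_0+\Cr_1$, the lengths of the dropped words, and an $(h,t')$-grammar for $\T/K$ with $t'\le t_K+2h$ and no larger height.
\end{proposition}
\begin{proof}
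Process the rules bottom-up. If the expansion of a nonterminal $Z$ has no anchor, it is a power of one letter, and we record the letter and the length. Otherwise, we record its prefix up to the first anchor and its suffix from the last anchor. Each is a run together with one anchor. A scan of the rule computes these records.

We create a nonterminal $Z'$ that generates the blocks lying inside the expansion of $Z$. Call a symbol in the rule of $Z$ \emph{anchored} if its expansion contains an anchor. For two consecutive anchored symbols, exactly one block starts in the first and ends in the second. We obtain it by adding up the run lengths in between. The rule of $Z'$ lists these blocks and the primed versions of the anchored nonterminals, in order. To a start rule we also append the block that wraps around from the last anchor to the first. Start rules without anchors are dropped.

Each new rule has at most as many letters as the old one had anchored symbols. Hence $t'\le t_K+2h$. Sorting the block descriptions gives names to the new letters and identifies their reversals.

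A top-down pass counts how often each rule is used, which gives the frequency of every letter. When all letters are anchors, the blocks are the substrings of length two. Applying this case of the construction to $\T/K$ thus lists its $\Oh(h+t)$ distinct substrings of length two, with their frequencies. After looking up $\Oh(1)$ ranks per block, we can compare two blocks in either order in $\Oh(1)$ time. Sorting then gives the orders of $\T/K$. Lemmas~\ref{lm:one} and~\ref{lm:zero} give $\Cr_1$ and $\Cr_0$.
\end{proof}

\subsection{Deterministic Choice of Anchors}

As in~\cite{Jez15,KK23}, progress comes from a large directed cut. Here, the cut must respect the involution.

\begin{lemma}\label{lm:cut}
Suppose that no two adjacent letters of $\T$ are equal, and that its distinct substrings of length two have nonnegative weights. In linear time, we can find $L\subseteq\Sigma$ containing exactly one letter of each pair $\{A,\rev A\}$, such that the substrings $AB$ with $A\in L$ and $B\notin L$ carry at least a quarter of the weight.
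\end{lemma}
\begin{proof}
Choose one letter of each pair independently and uniformly. Every substring $AB$ has $B\notin\{A,\rev A\}$, so it qualifies with probability $1/4$. Now fix the choices one by one, never decreasing the conditional expectation of the qualifying weight. The choice for $\{A,\rev A\}$ requires inspecting only the substrings that contain $A$ or $\rev A$.
\end{proof}

\begin{construction}[One round]\label{cons:round}
Starting from $\T_0$, we induce four times.
\begin{enumerate}
\item To obtain $\T_1$, make every letter an anchor. The letters of $\T_1$ are the substrings $AB$ of $\T_0$.
\item To obtain $\T_2$, use as anchors the letters $AB$ of $\T_1$ with $A\ne B$.
\item To obtain $\T_3$, make every letter an anchor.
\item Apply Lemma~\ref{lm:cut} to $\T_2$. In odd-numbered rounds, the weight of $AB$ is its frequency as a letter of $\T_3$. In even-numbered rounds, it is its number of occurrences in the rules for $\T_3$. To obtain $\T_4$, use as anchors all letters $AB$ of $\T_3$ except those with $A\in L$ and $B\notin L$.
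\end{enumerate}
The next round starts from $\T_4$.
\end{construction}

Let us check that the steps are valid. In Step~2, non-anchors $AA$ and $BB$ can be adjacent only if $A=B$. The resulting blocks have the form $(AB)(BB)^r(BD)$ with $A\ne B$. Such a block starts with the letter $AB$, and the next block starts with $BD\neq AB$. Hence adjacent letters of $\T_2$ differ, as Lemma~\ref{lm:cut} requires. In Step~4, two non-anchors are never adjacent. Moreover, $A\in L$ and $B\notin L$ imply $\rev B\in L$ and $\rev A\notin L$, so the anchor set is closed under the involution.

\begin{proposition}\label{pr:count}
Given a track system $\T$ whose at most $h$ words are generated by an SLP of size $h$, we can compute $\Cr(\T)$ and the exponents of all words in $\Oh(h\log h\log|\T|)$ time.
\end{proposition}
\begin{proof}
Add the start rules, doubling $h$ if necessary, to get an $(h,t)$-grammar with $t\le h$. Repeat Construction~\ref{cons:round} until no word remains.

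The length of an induced system is the number of occurrences of anchors. Thus no step increases the length, and every odd round multiplies it by at most $3/4$. There are therefore $\Oh(\log|\T|)$ rounds.

By Proposition~\ref{pr:step}, each step increases $t$ by at most $2h$. In the last step of an even round, at most three quarters of the letter occurrences in the rules are anchors. An odd round and the following even round thus replace $t$ by at most $\frac34(t+14h)+2h$. By induction, $t\le50h$ before every odd round. Hence $t=\Oh(h)$ throughout, and each step takes $\Oh(h\log h)$ time.

By Lemma~\ref{lm:split}, $\Cr(\T)$ is the sum of $\Cr_0+\Cr_1$ over all steps. Exponents are preserved, so the exponent of a word is its length at the moment it is dropped.
\end{proof}

\section{Minimal Position Queries}\label{sec:position}

Call a track system \emph{simple} if all its words have exponent $1$ and no two are rotations of each other. Induced systems of a simple system are simple. In a simple system, any two distinct positions with the same letter are aligned by an overlap, since periodic strings that agree forever in one direction agree in both.

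\subsection{Combinatorial Properties}

\begin{definition}[Stacking]
A \emph{stacking} of a simple track system consists of a linear order $<$ on the occurrences of each letter, such that $x<y$ if and only if $\rev y<\rev x$. The \emph{sign sequence} of an overlap $x,y$ of length $t$ starts with the entry sign and ends with the exit sign. In between, for $d=0,\dots,t-1$, it has $-$ if $x+d<y+d$, and $+$ otherwise. The stacking is \emph{taut} if every sign sequence changes sign at most once.
\end{definition}

\begin{lemma}\label{lm:drawing}
If $\T_C$ is simple, a taut stacking of $\T_C$ defines a drawing of $C$ with $i(C)$ crossings.
\end{lemma}
\begin{proof}
Thicken the vertices of the carrier into discs and its edges into bands. The occurrences of $e$ in $\T_C$ correspond to the traversals of its band by $C$, in either direction. Draw them as disjoint strands, from left to right in the stacking order. The order for $\rev e$ gives the same picture. Draw each turn as a chord of its disc, in general position. Two chords cross exactly when their ends alternate.

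Pairs of chords with no common edge end contribute $\Vx(C)$ crossings. Every other pair of chords corresponds to two consecutive terms of the sign sequence of an overlap, uniquely up to reversal. The chords cross exactly when these terms differ. In a taut stacking, a crossing overlap has one sign change and every other overlap has none. The total is $\Vx(C)+\frac12\Cr(\T_C)$, which equals $i(C)$ by Lemma~\ref{lm:formula}.
\end{proof}

\begin{construction}\label{cons:stack}
Let $\T$ be simple, and suppose that $\T/K$ has a stacking. Call one letter of each pair $\{A,\rev A\}$ \emph{positive} and the other \emph{negative}. Give each position $x$ of $\T$ a \emph{key} and a \emph{parent}, which is a position of $\T/K$, as follows.
\begin{itemize}
\item If $\T[x]$ is a positive anchor, its parent is the occurrence of the block starting at $x$. Its key is this block, in the forward order.
\item If $\T[x]$ is a negative anchor, its parent is the occurrence of the block ending at $x$. Its key is this block, in the backward order.
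\item If $\T[x]\notin K$, its parent is the occurrence of the block containing $x$. Its key is $(F(x),B(x))$ if $\T[x]$ is positive, and $(B(x),F(x))$ otherwise. Pairs are compared lexicographically, with the forward order for $F$ and the backward order for $B$.
\end{itemize}
Order the occurrences of each letter by their keys, and break ties by the order of their parents.
\end{construction}

A position in a dropped word has no parent, but its key is unique because $\T$ is simple. Distinct occurrences of a letter with equal keys have distinct parents with equal letters, so ties can be broken. Reversal exchanges positive and negative letters and reverses all comparisons. Hence the result is a stacking.

\begin{lemma}\label{lm:taut}
If the stacking of $\T/K$ is taut, then so is the stacking of $\T$ from Construction~\ref{cons:stack}.
\end{lemma}
\begin{proof}
Consider an overlap with $a$ occurrences of anchors. If $a=0$, its common string is a power of one letter $A$. At every offset, the strings $F$ compare according to the exit sign, and the strings $B$ according to the entry sign. All inner terms of the sign sequence thus equal the exit sign if $A$ is positive, and the entry sign otherwise.

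Let $a\ge1$. Let $\sigma_0$ be the entry sign and $\sigma_a$ the exit sign. Let $\sigma_1,\dots,\sigma_{a-1}$ be the signs of the aligned blocks in the stacking of $\T/K$. The sequence $\sigma_0,\dots,\sigma_a$ changes sign at most once. This is trivial for $a=1$, and it follows from Lemma~\ref{lm:split} and tautness for $a\ge2$.

Before the first anchor, the strings $F$ agree and the strings $B$ give the sign $\sigma_0$. Symmetrically, the sign after the last anchor is $\sigma_a$. Strictly between anchors $j$ and $j+1$, the keys agree and the parents give $\sigma_j$. At the $j$th anchor, the sign is $\sigma_j$ if the anchor is positive, and $\sigma_{j-1}$ otherwise. The index of $\sigma$ therefore never decreases along the sign sequence, which consequently changes sign at most once.
\end{proof}

\subsection{The Data Structure}

\begin{proposition}\label{pr:rank}
Let $\T$ be as in Proposition~\ref{pr:count}. Assume that $\T$ is simple, that $h,|\T|\le n^{\Oh(1)}$, and that the SLP has height $\Oh(\log n)$. In $\Oh(h\log^2 n)$ time, we can build a structure for one taut stacking of $\T$. Given a position $x$, it returns in $\Oh(\log^3 n)$ time the number of occurrences of $\T[x]$ that precede $x$ in this stacking.
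\end{proposition}
\begin{proof}
Consider the $\Oh(\log n)$ systems computed in Proposition~\ref{pr:count}. The last one is empty, and its empty stacking is taut. Applying Construction~\ref{cons:stack} backwards through the steps defines a stacking of $\T$, which is taut by Lemma~\ref{lm:taut}.

\paragraph{Components}
For each step, we store the following. We describe items 2 and 3 for positive letters; negative letters are symmetric.
\begin{enumerate}
\item The grammar, with prefix sums of the expansion lengths and of the anchor counts along every rule.
\item For each anchor, the blocks starting with it in the forward order, with prefix sums of their frequencies.
\item For each $A\notin K$, the structure of Lemma~\ref{lm:runs} on the strings $F(x)$ of all occurrences of $A$. Also, for each anchor $Y$ following $A$, a range tree on the blocks $XA^rY$ with $r\ge1$. The coordinates are $r$ and the backward rank, and the weights are the frequencies.
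\end{enumerate}
These are built in $\Oh(h\log h)$ time per step.

\paragraph{Implementation of queries}
The rank of $x$ is the number of occurrences of $\T[x]$ with a smaller key, plus the rank of the parent of $x$, if it exists. The $j$th block of a word starts at its $j$th anchor. We thus find the key and the parent by $\Oh(1)$ descents in the grammar, with a binary search in each rule. This takes $\Oh(\log^2 n)$ time.

For an anchor, the number of smaller keys is a stored prefix sum. For a positive non-anchor $A$, Lemma~\ref{lm:runs} counts the occurrences with a smaller string $F$. If $x$ lies in a dropped word, this is the answer. Otherwise, let $F(x)=A^jY$. The occurrences with the same string $F$ correspond to the occurrences of blocks $XA^rY$ with $r\ge j$. Their strings $B$ are ordered as these blocks are in the backward order, since each block is its string $B$ followed by $A^{j-1}Y$. One range query counts the smaller ones. We then continue with the parent, for $\Oh(\log n)$ steps in total.
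\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\chi(S)<0$. Apply Proposition~\ref{pr:reduce} and discard the empty walks, which are the contractible ones. The remaining family, which we again call $C$, gives a system $\T_C$ of length $n^{\Oh(1)}$ with an SLP of size $h=\Oh((m+g)\log^2 n)$. As in Proposition~\ref{pr:step}, we list the $\Oh(h)$ distinct turns with their frequencies. Sorting by left counts gives the orders of $\T_C$.

Number the edge ends around each vertex, so that each turn of $C$ becomes a pair $a<b$. Then $\Vx(C)$ counts the pairs of turns at a common vertex with $a<a'<b<b'$. This takes one range query per distinct turn. Proposition~\ref{pr:count} gives $\Cr(\T_C)$ and the exponents in $\Oh(h\log^2 n)=\Oh((m+g)\log^4 n)$ time. Lemma~\ref{lm:formula} then gives $i(C)$.

Suppose that $\chi(S)\ge0$. On the sphere and the disc, the answer is $0$. On the annulus and the torus, a tree--cotree decomposition assigns homology classes to all edges in $\Oh(m)$ time. We add them up along the SLP and apply Fact~\ref{fct:top}. To sum the determinants on the torus, we negate vectors so that all their arguments lie in $[0,\pi)$, and we sort them by argument. The sum is then $\sum_j\det(u_1+\dots+u_{j-1},u_j)$, where $u_1,u_2,\dots$ are the sorted vectors.
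\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:position}]
Apply Proposition~\ref{pr:reduce}. By assumption, the reduced walks have exponent $1$, and none is a rotation of another or of the reversal of another. None is a rotation of its own reversal either, since the axis of such a symmetry would give a spur or an edge with $e=\rev e$. Hence $\T_C$ is simple. Proposition~\ref{pr:rank} indexes a taut stacking in $\Oh((m+g)\log^4 n)$ time. By Lemma~\ref{lm:drawing}, this stacking is the order of strands in a drawing with $i(C)$ crossings.
\end{proof}

\end{document}
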